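\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\coz}{\operatorname{coz}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Extending homeomorphisms in $R^{\tau}$]{Extending homeomorphisms between closed subsets of uncountable products of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a homeomorphism between arbitrary closed subsets of $R^{\tau}$ to extend to an autohomeomorphism, and prove a fibered version. The condition reduces the problem to the one in $R^{\omega}$ and settles it completely for $Z$-sets. For $\tau\geq\omega_{2}$ we find locally flat knots of codimension $\tau$. For $\tau>\omega$ all closed $C$-embedded paracompact subsets are unknotted.
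\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Anderson's $Z$-set unknotting theorem \cite{a,bp} does not carry over from $R^{\omega}$ to uncountable powers $R^{\tau}$: of two homeomorphic $Z$-sets one may be a $G_{\delta}$-set and the other not. Chigogidze \cite[Theorem 4.6]{ch} recovered the conclusion for a much smaller class. Using an unpublished theorem of Toru\'nczyk, he showed that fiberwise homeomorphisms between $C$-embedded fibered $Z_{\tau}$-sets of $R^{\tau}\times R^{\tau}$ extend. For Tychonov cubes the extension problem was studied by Mednikov \cite{m} and Chigogidze \cite{chcube}, and for compact subsets of powers of the integers by Karassev, Shchepin and Valov \cite{ksv}. For Cantor cubes, Shchepin and Valov \cite{sv} proved that a homeomorphism between proper closed subsets extends if it preserves their $\kappa$-interiors (the unions of the $G_{\kappa}$-sets of the cube which they contain), under a restriction on how these interiors grow at limit cardinals.

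Here we treat arbitrary closed subsets of $R^{\tau}$. To a closed set $Z$ and an infinite cardinal $\kappa<\tau$ we attach an ideal $J_{\kappa^{+}}(Z)$ of functions on $Z$, which records on which functionally open sets $Z$ is a $Z_{\kappa^{+}}$-set. We prove that a homeomorphism between closed sets extends if and only if it preserves these ideals and induces extendable homeomorphisms in cofinally many countable subproducts (Theorem \ref{T:main}). For $Z$-sets the second condition just says that the homeomorphism and its inverse extend continuously (Corollary \ref{C:zsets}). The same criterion holds for fibered $Z_{\mu}$-sets of $R^{\mu}\times R^{\tau}$ whenever $\omega\leq\mu\leq\tau$, and over more general bases (Theorem \ref{T:fibered}). Chigogidze's theorem is contained in the case $\mu=\tau$, and $Z_{\mu}$ cannot be replaced by $Z_{\lambda}$ with $\lambda<\mu$ (Proposition \ref{P:sharp}). We do not assume Toru\'nczyk's theorem; it is the case $\mu=\tau=\omega$.

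For $C$-embedded $Z$-sets the ideals can be replaced by the $\kappa$-interiors if $\tau=\omega_{1}$ (Corollary \ref{C:omega1}), but for no larger $\tau$. Indeed, if $\tau\geq\omega_{2}$, then $R^{\tau}$ has a retract which is a knotted, locally flat copy of $R^{\tau}$ of codimension $\tau$ (Theorem \ref{T:knot}). Finally, for $\tau>\omega$ every homeomorphism between closed $C$-embedded paracompact subsets of $R^{\tau}$ extends (Corollary \ref{C:para}). The Lindel\"of case, which answered a question of van der Slot \cite{vds}, is \cite[Corollary 5.5]{ch}.

\section{Preliminaries}\label{S:pre}

Spaces are Tychonov and maps are continuous. The functionally open sets are the sets $\coz\varphi=\{\varphi\neq0\}$, where $\varphi$ is a real-valued map; their complements are functionally closed. A map between subsets of products $Y\times L$ and $Y\times L'$ is \emph{fiberwise} (over $Y$) if it preserves the first coordinate.

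Let $R$ be the real line, $Q=[0,1]^{\omega}$, $E=L^{2}(0,\infty)$ and $E^{\infty}=\prod_{n\geq1}E$. For $r\geq0$ let $S_{r},T_{r}\colon E\to E$ be the right and the left shift by $r$. Thus $S_{r}$ is an isometry onto the subspace of functions vanishing on $(0,r)$, and $T_{r}S_{r}=\id$. Both $S_{r}y$ and $T_{r}y$ are continuous in $(r,y)$, and $T_{r_{i}}y_{i}\to0$ whenever the net $y_{i}$ converges and $r_{i}\to\infty$.

A closed set $K\subseteq M$ is a \emph{$Z$-set} if the maps $Q\to M\setminus K$ are dense in $C(Q,M)$ with the compact-open topology. (Every $Z$-set of $R^{\tau}$ in the sense of \cite{ch} has this property.) From infinite-dimensional topology we take only the following classical facts; see \cite{a,bp}.

\begin{thm}\label{T:classical}
The spaces $R^{\omega}$, $E^{\infty}$, $E\times Q$, the closed unit ball of $E$ and the unit sphere of $E$ are homeomorphic to $E$. A finite union of $Z$-sets of $E$ is a $Z$-set. Every homeomorphism between $Z$-sets of $E$ extends to an autohomeomorphism of $E$. In particular, each $Z$-set of $E$ is carried into $E\times\{0\}$ by some homeomorphism $E\to E\times E$.
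\end{thm}

The next lemma is Klee's trick \cite{k}.

\begin{lem}\label{L:klee}
Let $L$ be a topological vector space and let $f,g$ be fiberwise self-maps of $M=Y\times L$. There is an autohomeomorphism $k$ of $M\times L$, fiberwise over $Y$, such that $k(m,0)=(f(m),0)$ whenever $gf(m)=m$.
\end{lem}
\begin{proof}
Write $f(p,y)=(p,f_{p}(y))$ and $g(p,y)=(p,g_{p}(y))$, and let
\[ k(p,y,u)=\bigl(p,\;u+f_{p}(y),\;y-g_{p}(u+f_{p}(y))\bigr). \]
This is a composition of two shears and an interchange of coordinates.
\end{proof}

By an \emph{isotopy} we mean a family of homeomorphisms, indexed by $r\geq1$, which is jointly continuous together with the family of inverses. We use a coordinate-switching isotopy $\Lambda_{r}\colon E^{\infty}\times E\to E^{\infty}$ of the kind familiar from \cite{as}. If $r=n+s$, with $n$ an integer and $0\leq s\leq1$, put $c=\cos(\pi s/2)$, $d=\sin(\pi s/2)$, $v=(-1)^{n}u$ and
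\[ \Lambda_{r}(y,u)=(y_{1},\dots,y_{n},\;cv+dy_{n+1},\;cy_{n+1}-dv,\;y_{n+2},y_{n+3},\dots). \]
The two formulas for an integer $r$ agree, and
\begin{equation}\label{E:lambda}
\Lambda_{r}(y,u)_{n}=y_{n}\ \text{ for } n\leq r;\qquad
\Lambda_{r}(y,0)=y\ \text{ if } y_{n}=0 \text{ for all } n>r.
\end{equation}
The following is a fibered form of the stability argument of \cite{as}.

\begin{lem}\label{L:stab}
Let $Y$ be metrizable and let $\cU$ be an open cover of $M=Y\times E^{\infty}$.
\begin{enumerate}
\item There is a map $r\colon M\to[1,\infty)$ such that, for each $(p,y)\in M$, the set $\{(p,y')\colon y'_{n}=y_{n}\text{ for }n\leq r(p,y)\}$ lies in a member of $\cU$, and $r$ is constant on this set.
\item If $K$ is a $Z$-set in $E^{\infty}$, then there is a homeomorphism $\Phi\colon M\times E\to M$, fiberwise over $Y$ and $\cU$-close to the projection, such that $\Phi(m,0)=m$ for $m\in Y\times K$.
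\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\gamma_{n}\colon Y\times E^{n}\to[0,1]$ be a map such that $\coz\gamma_{n}$ is the union of all open sets whose preimage in $M$ lies in a member of $\cU$. Regard $c_{n}=2^{n}(\gamma_{1}+\dots+\gamma_{n})$ as a function on $M$. Then $c_{n+1}\geq2c_{n}$, and $c_{n}\to\infty$ locally uniformly. Put $\chi(s)=\min\{1,\max\{0,2-s\}\}$ and $r=1+\sum_{n\geq1}\chi(c_{n})$. If $N$ is least with $c_{N}(m)>1$, then $r(m)=N+\chi(c_{N}(m))\in[N,N+1)$. Both assertions follow, since $c_{1},\dots,c_{N}$ depend only on $p,y_{1},\dots,y_{N}$.

(2) By Theorem \ref{T:classical} we may assume that $K\subseteq E\times\{0\}\times\{0\}\times\cdots$. Put $\Phi(p,y,u)=(p,\Lambda_{r(p,y)}(y,u))$. By (1) and \eqref{E:lambda}, $\Phi$ has the inverse $(p,y)\mapsto(p,\Lambda_{r(p,y)}^{-1}(y))$ and has the stated properties.
\end{proof}

As $r\to\infty$, the maps $\Lambda_{r}$ converge to the projection. We also need an isotopy whose inverses converge to the inclusion of the zero section.

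\begin{lem}\label{L:psi}
There is an isotopy $\Psi_{r}\colon E^{\infty}\times E\to E^{\infty}$ such that
\begin{enumerate}
\item $\Psi_{r}(y,0)=y$ if $y_{n}=0$ for all $n>r$;
\item for nets $r_{i}\to\infty$ and $z_{i}\in E^{\infty}\times E$, we have $\Psi_{r_{i}}(z_{i})\to y$ if and only if $z_{i}\to(y,0)$.
\end{enumerate}
\end{lem}
\begin{proof}
We first construct an autohomeomorphism $\theta$ of the Hilbert space $E\times E$ such that
\begin{equation}\label{E:theta}
\theta(w,0)=(w,0),\qquad \bigl|\,\|\theta(w,u)\|-\|w\|\,\bigr|\leq1 .
\end{equation}
Let $\Sigma,\Delta$ be the unit sphere and the closed unit ball of $E$, and $\Sigma',\Delta'$ those of $E\times E$. The set $\Sigma\times\{0\}$ is a $Z$-set both in $\Sigma\times E$ and in $\Sigma'$. So Theorem \ref{T:classical} gives a homeomorphism $\sigma\colon\Sigma\times E\to\Sigma'$ which is the identity on it. Next, $(\Sigma\times E)\cup(\Delta\times\{0\})$ is a $Z$-set in $\Delta\times E$, and $\Sigma'\cup(\Delta\times\{0\})$ is a $Z$-set in $\Delta'$. Hence $\sigma\cup\id$ extends to a homeomorphism $\theta\colon\Delta\times E\to\Delta'$. For $\|w\|\geq1$ let $\theta(w,u)=\|w\|\sigma(w/\|w\|,u)$. This gives \eqref{E:theta}.

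Define an isotopy $\Theta_{r}\colon E\times E\to E\times E$ by letting a rescaled copy of $\theta$ act on the tail of $y$ and on $u$:
\[ \Theta_{r}(y,u)=(y-S_{r}T_{r}y+S_{r}w',\,u'),\quad\text{where } (w',u')=r^{-1}\theta(rT_{r}y,u). \]
Then $\Theta_{r}(y,0)=(y,0)$. If $\Theta_{r}(y,u)=(y',u')$, then $T_{r}y'=w'$ and
\[ \|y'-y\|=\|T_{r}y'-T_{r}y\|,\qquad \bigl|\,\|(T_{r}y',u')\|-\|T_{r}y\|\,\bigr|\leq1/r . \]
Consequently, for $r_{i}\to\infty$ we have $\Theta_{r_{i}}(y_{i},u_{i})\to(y,0)$ if and only if $y_{i}\to y$. Transfer $\Theta_{r}$ to $E^{\infty}\times E$ by a homeomorphism $E\to E^{\infty}$ of the first factor. By \eqref{E:lambda}, the condition $y_{i}\to y$ is also equivalent to $\Lambda_{r_{i}}(y_{i},u_{i})\to y$. So we may take $\Psi_{r}=\Lambda_{r}\Theta_{r}^{-1}$.
\end{proof}

We now describe the bases over which we work. Let $\mathcal B$ be a family of nonempty functionally open subsets of a space $X$, with $X\in\mathcal B$. A \emph{box} in $X\times R^{A}$ is a set $V_{0}\times\prod_{a\in A}I_{a}$, where $V_{0}\in\mathcal B$, finitely many $I_{a}$ are nonempty open intervals with rational endpoints, and the others equal $R$. The finite set $\{a\colon I_{a}\neq R\}$ is the \emph{support} of the box. The box is \emph{free} if $V_{0}=X$.

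\begin{defin}\label{D:adm}
Let $\mu\geq\omega$. A space $X$ is \emph{$\mu$-admissible} if $\mathcal B$ can be chosen so that $|\mathcal B|\leq\mu$ and, for every set $A$, each functionally open subset of $X\times R^{A}$ is a countable union of boxes.
\end{defin}

A map from a product of separable metrizable spaces to a metrizable space depends on countably many coordinates \cite[2.7.12]{e}. Hence every nonempty product of at most $\mu$ separable metrizable spaces is $\mu$-admissible; the main examples are a point and $R^{\mu}$. Nonempty compact spaces $X$ of weight at most $\mu$ are also $\mu$-admissible: view a function on $X\times R^{A}$ as a map $R^{A}\to C(X)$, and use the Lindel\"of property of $X\times R^{\omega}$.

Let $X$ be $\mu$-admissible. Then $X\times R^{B}$ is $\max\{\mu,|B|\}$-admissible, and every real-valued map on $X\times R^{A}$ depends only on the $X$-coordinate and countably many others. Moreover, countably many real-valued maps on $X\times R^{A}$ always factor through $e\times\id$, for a single map $e$ of $X$ onto a separable metrizable space. To see this, write the preimages of rational intervals as countable unions of boxes, and let $e$ be the diagonal product of functions defining the sides $V_{0}$ of these boxes.

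\section{$Z_{\lambda}$-sets and the ideals $J_{\lambda}$}\label{S:zsets}

The following is the notion introduced in \cite[Definitions 3.1 and 3.2]{ch}, with the topology of the function space written out.

\begin{defin}\label{D:z}
Let $\lambda\geq\omega$ and let $M$ be a subspace of a product $Y\times L$. A closed set $Z\subseteq M$ is a \emph{fibered $Z_{\lambda}$-set} in $M$ (over $Y$) if, for every family of fewer than $\lambda$ countable functionally open covers of $M$, there is a fiberwise map $f\colon M\to M$, close to the identity with respect to each of these covers, such that $f(M)$ and $Z$ are functionally separated in $M$. If $Y$ is a point, $Z$ is called a \emph{$Z_{\lambda}$-set}.
\end{defin}

We first show that fibered $Z_{\mu}$-sets can be moved into a subproduct of codimension $\mu$. For $R^{\omega}$ this is due to Anderson \cite{a}; for Hilbert manifold bundles over polyhedra see Chapman and Wong \cite{cw}.

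\begin{lem}\label{L:push}
Let $Y$ be separable metrizable, $Z$ a fibered $Z_{\omega}$-set in $M=Y\times E$, $K$ a $Z$-set in $E$ and $\cU$ an open cover of $M$. There is a fiberwise autohomeomorphism $g$ of $M$, $\cU$-close to the identity, with $g(Y\times K)\cap Z=\emptyset$.
\end{lem}
\begin{proof}
Let $d$ be the sum of a metric on $Y$ and the norm metric on $E$. Choose a positive $\frac1{10}$-Lipschitz function $\delta$ on $M$ such that the ball of radius $4\delta(m)$ about any point $m$ lies in a member of $\cU$. Let $\cV$ be the cover by all open sets $O$ with $\operatorname{diam}O\leq\inf_{O}\delta$. Take a fiberwise map $f$, $\cV$-close to the identity, with $\cl f(M)\cap Z=\emptyset$. With addition taken in the fibers, $f(m)=m+\delta(m)v(m)$, where $v\colon M\to E$ and $\|v\|\leq1$. Let $\rho$ be the radial retraction of $E$ onto its unit ball, and let $T\colon M\times E\to M\times E$ be the map $(m,u)\mapsto(m,u+v(m))$ followed by
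\[ (m,u)\mapsto(m+\delta(m)\rho(u),u). \]
The latter is a homeomorphism by the contraction principle with parameters. So $T$ is a homeomorphism, and $T(m,0)=(f(m),v(m))$.

By Lemma \ref{L:stab} there is a fiberwise homeomorphism $\Phi\colon M\times E\to M$ with $\Phi(m,0)=m$ on $Y\times K$, which is close to the projection with respect to both $\cV$ and $\{M\setminus Z,\,M\setminus\cl f(M)\}$. Put $g=\Phi T\Phi^{-1}$. For $m\in Y\times K$ we have $g(m)=\Phi(f(m),v(m))\notin Z$. For any $m$, the point $g(m)$ is reached from $m$ in three steps, each no longer than the value of $\delta$ at its starting point. Hence $d(m,g(m))\leq(1+1.1+1.1^{2})\delta(m)<4\delta(m)$.
\end{proof}

\begin{lem}\label{L:flat}
Let $Y$ be separable metrizable and let $Z$ be a fibered $Z_{\omega}$-set in $M=Y\times E$. Then some fiberwise homeomorphism $M\to Y\times E\times E$ carries $Z$ into $Y\times E\times\{0\}$.
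\end{lem}
\begin{proof}
Assume $Z\neq\emptyset$ and keep the metric $d$ above. Identify the fiber $E$ with $E\times Q$, and let $K_{n}$ be the $Z$-set $E\times\{q\colon q_{n}=1\}$, $n\geq1$. Start with $G_{0}=\id$ and $\eta_{0}=1$. Given $G_{n-1}$ and a positive continuous function $\eta_{n-1}$, apply Lemma \ref{L:push} to $G_{n-1}^{-1}(Z)$. We obtain $g_{n}$, within $2^{-n}$ of the identity, such that $G_{n}=G_{n-1}g_{n}$ satisfies
\[ G_{n}(Y\times K_{n})\cap Z=\emptyset,\qquad d(G_{n}(m),G_{n-1}(m))\leq\eta_{n-1}(m). \]
Put
\[ \eta_{n}(m)=\min\Bigl\{\tfrac12\eta_{n-1}(m),\ \tfrac13\bigl(d(G_{n}(m),Z)+d(m,Y\times K_{n})\bigr)\Bigr\}. \]
The fibers are complete, so $G_{n}$ and $G_{n}^{-1}$ converge uniformly, and $G=\lim G_{n}$ is a fiberwise homeomorphism. Since $d(G(m),G_{n}(m))\leq2\eta_{n}(m)$, the closed set $Z'=G^{-1}(Z)\subseteq Y\times E\times Q$ misses every $Y\times K_{n}$.

As $Q$ is compact, the function $(p,y)\mapsto\max(\{0\}\cup\{q_{n}\colon(p,y,q)\in Z'\})$ is upper semicontinuous and less than $1$. So it is majorized by a map $b_{n}\colon Y\times E\to(0,1)$. Raise each $q_{n}$ to the power which sends $b_{n}(p,y)$ to $1/2$. This fiberwise homeomorphism carries $Z'$ into $Y\times E\times[0,1/2]^{\omega}$. It remains to apply Theorem \ref{T:classical} to the $Z$-set $E\times[0,1/2]^{\omega}$ of $E\times Q$.
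\end{proof}

\begin{lem}\label{L:reflect}
Let $Y$ be $\mu$-admissible for some $\mu$, let $A$ be infinite, and let $Z$ be a fibered $Z_{\omega}$-set in $Y\times R^{A}$. There are a countably infinite $C\subseteq A$ and a fiberwise homeomorphism $Y\times R^{C}\to Y\times E\times E$ which carries the projection of $Z$ into $Y\times E\times\{0\}$.
\end{lem}
\begin{proof}
Recursively choose finite sets $C_{1}\subsetneq C_{2}\subsetneq\cdots$ in $A$, fiberwise self-maps $f_{n}$ of $Y\times R^{A}$ and real-valued maps $\psi_{n}$ such that
\begin{itemize}
\item[(i)] $\psi_{n}=0$ on $Z$ and $\psi_{n}=1$ on the image of $f_{n}$;
\item[(ii)] $f_{n}$ changes each coordinate in $C_{n}$ by less than $2^{-n}$;
\item[(iii)] $\psi_{n}$ varies by less than $1/2$ on each segment $[m,f_{n+1}(m)]$.
\end{itemize}
For (iii), make $f_{n+1}$ close to the identity with respect to a countable cover by boxes on which $\psi_{n}$ varies by less than $1/2$; boxes have convex fibers. At step $n$ list the countably many coordinates in $A$ on which $\psi_{n}$ and the $C_{n}$-coordinates of $f_{1},\dots,f_{n}$ depend, and put the first $n$ entries of the first $n$ lists into $C_{n+1}$. Let $C=\bigcup_{n}C_{n}$. There is then a map $e$ of $Y$ onto a separable metrizable space $Y_{0}$ such that all $f_{n}$ and $\psi_{n}$ are induced by maps defined on $M=Y_{0}\times R^{C}$, in the sense that they commute with the projection onto $M$. We denote these maps by the same letters. The closed set $Z_{0}=\bigcap_{n}\psi_{n}^{-1}(0)\subseteq M$ contains the image of $Z$. It suffices to show that $Z_{0}$ is a fibered $Z_{\omega}$-set, for then we can pull back along $e$ the homeomorphism given by Lemma \ref{L:flat}.

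Define a fiberwise homotopy $\phi_{t}\colon M\to M$, $t\geq1$, as follows. On the first half of $[n,n+1]$ go linearly from $f_{n}$ to $f_{n+1}f_{n}$. On the second half go through the maps $f_{n+1}\circ((1-s)f_{n}+s\id)$, $0\leq s\leq1$, to $f_{n+1}$. By (i) and (iii), $\max\{\psi_{n},\psi_{n+1}\}\geq1/2$ on $\phi_{t}(M)$ for $t\in[n,n+1]$. By (ii), $\phi_{t}\to\id$ uniformly in a product metric as $t\to\infty$. Given an open cover of $M$, we can therefore choose a map $t\colon M\to[1,\infty)$ such that $f(m)=\phi_{t(m)}(m)$ is close to the identity with respect to this cover. Suppose $f(m_{i})\to z$ for a sequence $m_{i}$. If $t(m_{i})\to\infty$ along a subsequence, then $m_{i}\to z$ along it, contrary to the continuity of $t$. So $t(m_{i})$ is bounded, and $z\notin Z_{0}$. Thus $\cl f(M)\cap Z_{0}=\emptyset$.
\end{proof}

\emph{Until the end of Section \ref{S:ext}, $\omega\leq\mu\leq\tau=|A|$, the space $X$ is $\mu$-admissible, and $P=X\times R^{A}$. For $B\subseteq A$ we write $P_{B}=X\times R^{B}$ and let $\pi_{B}\colon P\to P_{B}$ be the projection. Unless another base is named, fiberwise means fiberwise over $X$.}

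Closeness to the identity with respect to countably many suitable covers forces a map to preserve a given coordinate. Hence, for $\lambda>\omega$, the map $f$ in Definition \ref{D:z} can be required to preserve any given set of fewer than $\lambda$ coordinates.

\begin{pro}\label{P:deficient}
Let $Z$ be a fibered $Z_{\mu}$-set in $P$. There is a set $B'\subseteq A$ of cardinality $\mu$ such that, whenever $B'\subseteq B\subseteq A$ and $|B|=\mu$, some fiberwise homeomorphism $P_{B}\to X\times R^{\mu}\times R^{\mu}$ carries $\pi_{B}(Z)$ into $X\times R^{\mu}\times\{0\}$.
\end{pro}
\begin{proof}
It is enough to treat $B=B'$, since further coordinates can be absorbed into the first factor $R^{\mu}$. For $\mu=\omega$ use Lemma \ref{L:reflect}. Let $\mu>\omega$. We choose disjoint countable sets $C_{\alpha}$, $\alpha<\mu$, recursively. The set $B_{\alpha}=\bigcup_{\beta<\alpha}C_{\beta}$ has cardinality less than $\mu$, so $Z$ is a fibered $Z_{\omega}$-set over $P_{B_{\alpha}}$. Lemma \ref{L:reflect} gives $C_{\alpha}\subseteq A\setminus B_{\alpha}$ and a homeomorphism $P_{B_{\alpha+1}}\to P_{B_{\alpha}}\times E\times E$ over $P_{B_{\alpha}}$ whose last component vanishes on the projection of $Z$. By transfinite induction, the $(E\times E)$-components of these maps together define a fiberwise homeomorphism $P_{B_{\alpha}}\to X\times(E\times E)^{\alpha}$ for each $\alpha\leq\mu$. Take $B'=B_{\mu}$.
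\end{proof}

Now we introduce the invariants.

\begin{defin}\label{D:ideal}
Let $Z$ be any closed subset of $P$. Denote by $\cN_{\lambda}(Z)$ the family of functionally open sets $U\subseteq P$ such that $Z\cap U$ is a fibered $Z_{\lambda}$-set in $U$, and put
\[ J_{\lambda}(Z)=\{\varphi|Z\colon \varphi\in C(P),\ \coz\varphi\in\cN_{\lambda}(Z)\}. \]
A homeomorphism $h\colon Z\to F$ between closed sets \emph{preserves $J_{\lambda}$} if $\psi\mapsto\psi h$ maps $J_{\lambda}(F)$ onto $J_{\lambda}(Z)$.
\end{defin}

They can be computed by counting boxes. For each box $V$ fix a maximal family $\cO_{Z}(V)$ of free boxes $O$ with $V\cap O\cap Z=\emptyset$ whose supports are nonempty, pairwise disjoint, and disjoint from the support of $V$. Let $\nu_{Z}(V)$ be its cardinality, and fix an enumeration $\{O_{\xi}(V)\colon\xi<\nu_{Z}(V)\}$ without repetitions.

Let $\mu\leq\kappa\leq\tau$. Call $B\subseteq A$ \emph{$\kappa$-saturated for $Z$} if, for every box $V$ supported in $B$, all $O_{\xi}(V)$ with $\xi<\min\{\kappa,\nu_{Z}(V)\}$ are supported in $B$. A set of cardinality $\kappa$ supports only $\kappa$ boxes, so it is contained in a $\kappa$-saturated set of the same cardinality.

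\begin{lem}\label{L:ideal}
Let $\mu\leq\kappa<\tau$, and let $B$ be $\kappa$-saturated for $Z$, with $|B|=\kappa$. The following conditions are equivalent for a functionally open set $U\subseteq P$:
\begin{itemize}
\item[(i)] $U\in\cN_{\kappa^{+}}(Z)$;
\item[(ii)] $U\subseteq\pi_{B}^{-1}\pi_{B}(W)$ for some functionally open set $W$ disjoint from $Z$;
\item[(iii)] $U$ is covered by countably many boxes $V$, supported in $B$, with $\nu_{Z}(V)>\kappa$.
\end{itemize}
\end{lem}
\begin{proof}
Recall that functionally open subsets of $U$ are functionally open in $P$.

(i) $\Longrightarrow$ (ii). Take $f\colon U\to U$ with $\pi_{B}f=\pi_{B}|U$ whose image lies in a functionally open set $W$ disjoint from $Z$.

(ii) $\Longrightarrow$ (iii). Write $W$ as a countable union of boxes $V_{n}\cap O_{n}$, where $V_{n}$ is supported in $B$ and $O_{n}$ is free and supported in $A\setminus B$. The $V_{n}$ cover $U$. Shrinking $O_{n}$ if necessary, we may assume that its support is nonempty. If $\nu_{Z}(V_{n})\leq\kappa$, then all members of $\cO_{Z}(V_{n})$ are supported in $B$, and $O_{n}$ contradicts maximality.

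(iii) $\Longrightarrow$ (i). Let $V_{n}$ be the boxes in (iii), and let at most $\kappa$ countable functionally open covers of $U$ be given. Choose $D\supseteq B$ of cardinality $\kappa$ such that $U$ and all members of these covers are unions of boxes supported in $D$. Choose $O_{n}\in\cO_{Z}(V_{n})$ with pairwise disjoint supports in $A\setminus D$, and let $C$ be the union of these supports. Pick $c\in R^{C}$ satisfying the restrictions of every $O_{n}$, and let $f\colon U\to U$ replace the $C$-coordinates of a point by $c$. Then $f$ is close to the identity with respect to all given covers. Its image is functionally closed in $U$ and is disjoint from the functionally closed subset $U\setminus\bigcup_{n}(V_{n}\cap O_{n})$ of $U$, which contains $Z\cap U$.
\end{proof}

Thus $\cN_{\kappa^{+}}(Z)$ is closed under countable unions and functionally open subsets, and $J_{\kappa^{+}}(Z)$ is an ideal in the ring $C(P)|Z$. Projections of functionally open sets are countable unions of boxes, hence functionally open. So, with $B$ as in the lemma,
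\begin{equation}\label{E:proj}
\pi_{D}^{-1}\pi_{D}(W)\in\cN_{\kappa^{+}}(Z)
\end{equation}
whenever $B\subseteq D\subseteq A$ and $W$ is functionally open and disjoint from $Z$.

\begin{lem}\label{L:transfer}
Let $\mu\leq\kappa<\tau$, let $h\colon Z\to F$ preserve $J_{\kappa^{+}}$, and let $f\colon P\to P$ be any map extending $h$. Then $f^{-1}(U)\in\cN_{\kappa^{+}}(Z)$ for every $U\in\cN_{\kappa^{+}}(F)$.
\end{lem}
\begin{proof}
Let $U=\coz\psi$. Then $\psi f|Z=\varphi|Z$ for some $\varphi$ with $\coz\varphi\in\cN_{\kappa^{+}}(Z)$. We have $f^{-1}(U)\subseteq\coz\varphi\cup\coz(\psi f-\varphi)$, and the last set misses $Z$.
\end{proof}

\section{Extending homeomorphisms in $R^{\tau}$}\label{S:ext}

The main results are Theorems \ref{T:main} and \ref{T:fibered}. The extension is built by adding countably many coordinates at a time. At such a step the sets may contain whole fibers, so unknotting theorems for fibered $Z$-sets do not apply. The next lemma takes their place. Its special case in which the sets consist of whole fibers is related to Wong's theorem \cite{w} on extending families of homeomorphisms of Hilbert space.

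Let $Y$ be any space, $U\subseteq Y$ functionally open, and $C$ countably infinite. Call $Z\subseteq Y\times R^{C}$ \emph{thin over $U$} if $U$ is covered by countably many functionally open sets $V\subseteq Y$, each having the following property: there are infinitely many boxes $O\subseteq R^{C}$, with pairwise disjoint supports, such that $(V\times O)\cap Z=\emptyset$.

\begin{lem}\label{L:step}
Let $\gamma$ be an autohomeomorphism of $Y$, and let $f,g$ be self-maps of $M=Y\times R^{C}$ covering $\gamma$ and $\gamma^{-1}$ respectively. Suppose that
\begin{enumerate}
\item $Z$ is thin over $U$, $F$ is thin over $\gamma(U)$, $f(Z)=F$ and $gf|Z=\id$;
\item $gf=\id$ over $Y\setminus U$ and $fg=\id$ over $Y\setminus\gamma(U)$.
\end{enumerate}
Then $f|Z$ extends to an autohomeomorphism of $M$ covering $\gamma$.
\end{lem}
\begin{proof}
Put $\Gamma=\gamma\times\id$. Replacing $f,g,F$ by $\Gamma^{-1}f$, $g\Gamma$, $\Gamma^{-1}(F)$, we may assume that $\gamma=\id$. Consider the subspace
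\[ M[U]=\{(p,y,u)\in Y\times R^{C}\times E\colon u=0\text{ if }p\notin U\}. \]
We construct a homeomorphism $\Psi_{Z}\colon M[U]\to M$ over $Y$ such that $\Psi_{Z}(z,0)=z$ for $z\in Z$.

Let $V_{j}$, $j\geq2$, witness that $Z$ is thin over $U$. Choosing supports one at a time, we can partition $C$ into infinite sets $C_{n}$, $n\geq2$, so that for $2\leq j\leq n$ infinitely many of the boxes belonging to $V_{j}$ are supported in $C_{n}$. The complement $K_{n,j}$ in $R^{C_{n}}$ of the union of these boxes is a $Z$-set, since a map can be pushed into one of the boxes by changing only distant coordinates. By Theorem \ref{T:classical} there are homeomorphisms $R^{C_{n}}\to E\times E$ carrying $\bigcup_{j\leq n}K_{n,j}$ into $E\times\{0\}$. Let $y_{n}$, $n\geq2$, be their second components, and combine all their first components into a single coordinate $y_{1}\in E$. This identifies $R^{C}$ with $E^{\infty}$ in such a way that
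\[ (p,y)\in Z,\quad p\in V_{j},\quad n\geq j\quad\Longrightarrow\quad y_{n}=0 . \]
Choose maps $t_{j}\colon Y\to[0,1]$ with $\coz t_{j}=U\cap V_{j}$, and let $t=\sum_{j\geq2}2^{-j}t_{j}$. The function $r=-\log_{2}t\colon U\to[1,\infty)$ tends to infinity at the boundary of $U$. With $\Psi_{r}$ from Lemma \ref{L:psi}, put
\[ \Psi_{Z}(p,y,u)=\begin{cases}(p,\Psi_{r(p)}(y,u)),&p\in U,\\ (p,y),&p\notin U.\end{cases} \]
This is a bijection $M[U]\to M$. It and its inverse are continuous over $U$, and by Lemma \ref{L:psi}(2) also at points over $Y\setminus U$. Let $(p,y)\in Z$ with $p\in U$, and let $j$ be least with $p\in V_{j}$. Then $r(p)\geq j-1$, so $y_{n}=0$ for all $n>r(p)$. By Lemma \ref{L:psi}(1), $\Psi_{Z}(p,y,0)=(p,y)$, as required.

Construct $\Psi_{F}$ in the same way. Now identify $R^{C}$ with $E$, and let $k$ be the autohomeomorphism of $M\times E$ given by Lemma \ref{L:klee}. By (2), $k$ maps $\{p\}\times R^{C}\times\{0\}$ onto itself for each $p\notin U$. Hence $k(M[U])=M[U]$, and $\Psi_{F}k\Psi_{Z}^{-1}$ is the required extension.
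\end{proof}

Given a fiberwise homeomorphism $h\colon Z\to F$ between subsets of $P$ and a set $B\subseteq A$, a \emph{$B$-extension} of $h$ is a fiberwise autohomeomorphism $H_{B}$ of $P_{B}$ such that $H_{B}\pi_{B}|Z=\pi_{B}h$.

\begin{thm}\label{T:main}
Let $\omega\leq\mu\leq\tau=|A|$, let $X$ be $\mu$-admissible, and let $h\colon Z\to F$ be a fiberwise homeomorphism between arbitrary closed subsets of $X\times R^{A}$. Then $h$ extends to a fiberwise autohomeomorphism of $X\times R^{A}$ if and only if
\begin{itemize}
\item[(a)] $h$ preserves $J_{\kappa^{+}}$ for every cardinal $\kappa$ with $\mu\leq\kappa<\tau$;
\item[(b)] every subset of $A$ of cardinality $\mu$ is contained in a set $B$ of cardinality $\mu$ for which $h$ has a $B$-extension.
\end{itemize}
\end{thm}

For subsets of $R^{\tau}$ itself we take $X$ to be a point and $\mu=\omega$. Then (b) involves only homeomorphisms of $R^{\omega}$. The general plan of the induction below, countable steps arranged cardinal by cardinal, is that of \cite{sv}.

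\begin{proof}
Let $H$ be an extension. Then (a) holds because Definition \ref{D:ideal} is invariant under fiberwise homeomorphisms. Any set of cardinality $\mu$ lies in a set $B$ of the same cardinality such that $\pi_{B}H$ and $\pi_{B}H^{-1}$ factor through $\pi_{B}$. This gives (b).

Conversely, assume (a) and (b). We may suppose that $\mu<\tau$ and that $A$ is the cardinal $\tau$. By (b), every real coordinate of $h$ and of $h^{-1}$ extends over $P$. So there are fiberwise maps $f,g\colon P\to P$ extending $h$ and $h^{-1}$. For $a\in A$ fix a countable set $s(a)\subseteq A$ such that the $a$-th coordinates of $f$ and $g$ factor through $\pi_{s(a)}$. Below, saturated means saturated for both $Z$ and $F$.

By (b), choose a set $A_{\mu}$ of cardinality $\mu$ which contains a $\mu$-saturated set of cardinality $\mu$ and for which $h$ has an $A_{\mu}$-extension. For each cardinal $\kappa$ with $\mu<\kappa\leq\tau$, let $A_{\kappa}$ be the smallest $\kappa$-saturated set which contains $A_{\mu}\cup\kappa$ and contains $s(a)$ for each of its elements $a$. These sets increase with $\kappa$, and $|A_{\kappa}|=\kappa$, $A_{\tau}=A$. If $\kappa>\mu$ is a limit cardinal, then
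\begin{equation}\label{E:cont}
A_{\kappa}=\bigcup\{A_{\lambda}\colon\mu\leq\lambda<\kappa\}.
\end{equation}
Indeed, the union contains $A_{\mu}\cup\kappa$ and is closed under $s$. It is $\kappa$-saturated because supports are finite and each $\xi<\kappa$ is less than some cardinal $\lambda<\kappa$.

\medskip
\noindent\textbf{Claim.} \emph{Let $\mu\leq\kappa<\tau$, $A_{\kappa}\subseteq D\subseteq A_{\kappa^{+}}$, $|D|=\kappa$ and $a\in A_{\kappa^{+}}$. Let $H_{D}$ be a $D$-extension of $h$. Then there are a countable set $C\subseteq A_{\kappa^{+}}\setminus D$ with $a\in D\cup C$, and a $(D\cup C)$-extension of $h$ covering $H_{D}$.}
\medskip

Define $f^{*},g^{*}\colon P\to P$ by $\pi_{D}f^{*}=H_{D}\pi_{D}$ and $\pi_{D}g^{*}=H_{D}^{-1}\pi_{D}$, the remaining coordinates being those of $f$ and $g$. These maps still extend $h$ and $h^{-1}$. For a countable set $C\subseteq A\setminus D$ let
\begin{align*}
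W_{C}&=\{m\in P\colon (g^{*}f^{*}(m))_{c}\neq m_{c}\text{ for some }c\in C\},\\
W'_{C}&=\{m\in P\colon (f^{*}g^{*}(m))_{c}\neq m_{c}\text{ for some }c\in C\},\\
U_{C}&=\pi_{D}(W_{C})\cup H_{D}^{-1}(\pi_{D}(W'_{C}))\subseteq P_{D}.
\end{align*}
These sets are functionally open, $W_{C}$ misses $Z$, and $W'_{C}$ misses $F$. By \eqref{E:proj}, (a) and Lemma \ref{L:transfer},
\begin{align*}
\pi_{D}^{-1}(U_{C})&=\pi_{D}^{-1}\pi_{D}(W_{C})\cup(f^{*})^{-1}\bigl(\pi_{D}^{-1}\pi_{D}(W'_{C})\bigr)\in\cN_{\kappa^{+}}(Z),\\
\pi_{D}^{-1}(H_{D}(U_{C}))&=(g^{*})^{-1}\bigl(\pi_{D}^{-1}\pi_{D}(W_{C})\bigr)\cup\pi_{D}^{-1}\pi_{D}(W'_{C})\in\cN_{\kappa^{+}}(F).
\end{align*}
By Lemma \ref{L:ideal}, the first set is covered by a countable family $\cV_{C}$ of boxes $V$, supported in $A_{\kappa}$, with $\nu_{Z}(V)>\kappa$. Since $A_{\kappa^{+}}$ is $\kappa^{+}$-saturated and $|D|=\kappa$, for each such $V$ infinitely many members of $\cO_{Z}(V)$ are supported in $A_{\kappa^{+}}\setminus D$. Let $\cV'_{C}$ be a corresponding family for the second set and $F$.

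We can therefore choose countably infinite sets $C_{0}\subseteq C_{1}\subseteq\cdots$ in $A_{\kappa^{+}}\setminus D$, with $a\in D\cup C_{0}$, such that $C_{n+1}$ contains
\begin{itemize}
\item $s(c)\setminus D$ for every $c\in C_{n}$;
\item the supports of infinitely many members of $\cO_{Z}(V)$ for each $V\in\cV_{C_{n}}$;
\item the supports of infinitely many members of $\cO_{F}(V)$ for each $V\in\cV'_{C_{n}}$.
\end{itemize}
Let $C=\bigcup_{n}C_{n}$. Then $U_{C}=\bigcup_{n}U_{C_{n}}$. Hence, in $P_{D\cup C}=P_{D}\times R^{C}$, the set $\pi_{D\cup C}(Z)$ is thin over $U_{C}$ and the set $\pi_{D\cup C}(F)$ is thin over $H_{D}(U_{C})$. The maps $f^{*}$ and $g^{*}$ induce self-maps of $P_{D\cup C}$ which cover $H_{D}$ and $H_{D}^{-1}$ and restrict to mutually inverse maps between these two sets. By the definition of $U_{C}$ they satisfy condition (2) of Lemma \ref{L:step}. That lemma proves the Claim.

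\medskip
The limit of compatible extensions along an increasing chain of subsets of $A$ is an extension for the union of the chain. Suppose an $A_{\kappa}$-extension is given, $\kappa<\tau$. List $A_{\kappa^{+}}$ in order type $\kappa^{+}$ and apply the Claim to its elements in turn, taking limits at limit ordinals. Before stage $\kappa^{+}$ the set $D$ always has cardinality $\kappa$, so the process continues. It ends with an $A_{\kappa^{+}}$-extension covering the given one. At limit cardinals we take limits, using \eqref{E:cont}. Starting from the $A_{\mu}$-extension, we arrive at an $A_{\tau}$-extension, which is the required homeomorphism.
\end{proof}

Condition (b) cannot be dropped in general. Coordinate subspaces of $R^{\tau}$ of codimensions one and two are homeomorphic retracts, and all the ideals in (a) are zero for both, but only the first separates $R^{\tau}$. For $Z$-sets, however, (b) becomes a condition on extension of maps.

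\begin{thm}\label{T:fibered}
Let $\omega\leq\mu\leq\tau$, and let $X$ be $R^{\mu}$ or any other $\mu$-admissible space. A fiberwise homeomorphism $h\colon Z\to F$ between fibered $Z_{\mu}$-sets of $X\times R^{\tau}$ extends to a fiberwise autohomeomorphism of $X\times R^{\tau}$ if and only if
\begin{itemize}
\item[(a)] $h$ preserves $J_{\kappa^{+}}$ whenever $\mu\leq\kappa<\tau$;
\item[(b$'$)] $h$ and $h^{-1}$ extend to self-maps of $X\times R^{\tau}$.
\end{itemize}
Condition {\rm(b$'$)} is automatic if $Z$ and $F$ are $C$-embedded, and {\rm(a)} is vacuous if $\mu=\tau$.
\end{thm}
\begin{proof}
We only have to derive (b) from (b$'$). Let $f,g$ extend $h,h^{-1}$. Resetting their $X$-coordinates, we may assume that they are fiberwise. Enlarge a given set of cardinality $\mu$ to a set $B$ of the same cardinality, which contains the sets provided by Proposition \ref{P:deficient} for $Z$ and $F$, and for which $f,g$ induce self-maps of $P_{B}$. Let $\Phi_{Z},\Phi_{F}\colon P_{B}\to M\times R^{\mu}$, where $M=X\times R^{\mu}$, be the homeomorphisms given by that proposition. They transform the map $\pi_{B}(Z)\to\pi_{B}(F)$ induced by $h$ into a fiberwise homeomorphism between subsets of $M\times\{0\}$. This homeomorphism and its inverse extend to fiberwise self-maps of $M\times R^{\mu}$, and hence of its retract $M\times\{0\}$. Lemma \ref{L:klee} extends it to a fiberwise autohomeomorphism $k$ of $M\times R^{\mu}$. Then $\Phi_{F}^{-1}k\Phi_{Z}$ is a $B$-extension.
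\end{proof}

\begin{cor}\label{C:zsets}
A homeomorphism $h\colon Z\to F$ between $Z$-sets of $R^{\tau}$ extends to an autohomeomorphism of $R^{\tau}$ if and only if $h$ and $h^{-1}$ extend to self-maps of $R^{\tau}$ and $h$ preserves $J_{\kappa^{+}}$ for every infinite $\kappa<\tau$.
\end{cor}
\begin{proof}
We verify (b) with $\mu=\omega$. Let $f,g$ extend $h,h^{-1}$. For each finite $T\subseteq A$ choose countably many maps $Q\to R^{A}\setminus Z$ whose projections are dense in $C(Q,R^{T})$, and cover the image of each by finitely many boxes disjoint from $Z$. Do the same for $F$. Any countably infinite set lies in a countable set $B$ which supports the boxes chosen for all finite $T\subseteq B$, and for which $f,g$ induce self-maps of $R^{B}$. Then $\cl\pi_{B}(Z)$ and $\cl\pi_{B}(F)$ are $Z$-sets in $R^{B}$, and the induced maps restrict to mutually inverse homeomorphisms between them. Theorem \ref{T:classical} gives a $B$-extension.
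\end{proof}

\section{Recognizing knotted and unknotted sets}\label{S:recognizing}

For a closed set $Z\subseteq R^{\tau}$ let $Z^{(\kappa)}$ be its \emph{$\kappa$-interior}, the union of all $G_{\kappa}$-subsets of $R^{\tau}$ contained in $Z$. We first compare the ideals with these pointwise invariants.

\begin{pro}\label{P:interior}
Let $\omega\leq\kappa<\tau$ and let $Z$ be closed in $R^{\tau}$. Then the union of $\cN_{\kappa^{+}}(Z)$ is $R^{\tau}\setminus Z^{(\kappa)}$. For $\kappa=\omega$ this union itself belongs to $\cN_{\omega_{1}}(Z)$.
\end{pro}
\begin{proof}
Let $m\in U\in\cN_{\kappa^{+}}(Z)$. A $G_{\kappa}$-set containing $m$ contains $\pi_{D}^{-1}\pi_{D}(m)$ for some $D$ with $|D|\leq\kappa$. Some map $U\to U\setminus Z$ preserves the coordinates in $D$, so $m\notin Z^{(\kappa)}$. Conversely, let $m\notin Z^{(\kappa)}$ and take $B$ as in Lemma \ref{L:ideal}. The $G_{\kappa}$-set $\pi_{B}^{-1}\pi_{B}(m)$ meets a box $W$ disjoint from $Z$, so $m\in\pi_{B}^{-1}\pi_{B}(W)\in\cN_{\kappa^{+}}(Z)$. If $\kappa=\omega$, then $B$ supports only countably many boxes, and the last assertion follows from Lemma \ref{L:ideal}(iii).
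\end{proof}

Thus, for $C$-embedded $Z$, the ideal $J_{\omega_{1}}(Z)$ consists of all continuous functions vanishing on $Z^{(\omega)}$. Corollary \ref{C:zsets} gives the following.

\begin{cor}\label{C:omega1}
A homeomorphism $h\colon Z\to F$ between $C$-embedded $Z$-sets of $R^{\omega_{1}}$ extends to an autohomeomorphism of $R^{\omega_{1}}$ if and only if $h(Z^{(\omega)})=F^{(\omega)}$.
\end{cor}

Our two examples come from one construction. Let $X$ be a product of separable metrizable spaces, $|A|=\tau$, and let $\varphi=(\varphi_{a})_{a\in A}$ be a family of maps $X\to[0,1]$. Note that $E^{A}$ is homeomorphic to $R^{\tau}$. Put
\[ Z(\varphi)=\{(x,y)\in X\times E^{A}\colon y_{a}\text{ vanishes on }(0,\varphi_{a}(x))\text{ for all }a\}. \]
This is the image of the map $(x,y)\mapsto(x,(S_{\varphi_{a}(x)}y_{a})_{a})$, which has the left inverse $(x,y)\mapsto(x,(T_{\varphi_{a}(x)}y_{a})_{a})$. So $Z(\varphi)$ is fiberwise homeomorphic to $X\times E^{A}$ and is a retract of this space. In particular it is closed and $C$-embedded.

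\begin{lem}\label{L:model}
If at least $\lambda\geq\omega$ of the functions $\varphi_{a}$ are everywhere positive, then $Z(\varphi)$ is a fibered $Z_{\lambda}$-set. If also $\lambda>\omega$, then $\cN_{\lambda}(Z(\varphi))$ contains all functionally open sets.
\end{lem}
\begin{proof}
Let $e\in E$ be the characteristic function of $(0,1)$. Suppose $\lambda>\omega$. Given a functionally open set and fewer than $\lambda$ countable functionally open covers of it, choose an index $a$ with $\varphi_{a}>0$ on which none of these sets depends, and replace $y_{a}$ by $e$. The conditions ``$y_{a}=e$'' and ``$y_{a}$ vanishes on $(0,\varphi_{a}(x))$'' define disjoint functionally closed sets, so this map is as required.

Suppose $\lambda=\omega$, and choose distinct $a_{1},a_{2},\dots$ with $\varphi_{a_{n}}>0$. These functions and a given cover come from a countable subproduct $Y\times E^{\infty}$, where the coordinates $y_{n}$ of $E^{\infty}$ are those indexed by the $a_{n}$. Take $r$ from Lemma \ref{L:stab}(1) and replace $y_{n}$ by $y_{n}+\min\{1,\max\{0,n-r\}\}(e-y_{n})$. This map is close to the identity and preserves $r$. Its image lies in the closed subset $\{y_{n}=e\text{ whenever }n>r+1\}$ of the metrizable space $Y\times E^{\infty}$. That subset is disjoint from the closed set where every $y_{n}$ vanishes on $(0,\varphi_{a_{n}})$.
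\end{proof}

\begin{thm}\label{T:knot}
Let $\omega_{1}\leq\lambda<\tau$. There is a retract $Z$ of $R^{\tau}$, homeomorphic to $R^{\tau}$, such that
\begin{enumerate}
\item every point of $R^{\tau}$ has an open neighborhood $U$ for which the pair $(U,U\cap Z)$ is homeomorphic to $(R^{\tau}\times R^{\tau},R^{\tau}\times\{0\})$; in particular, $Z^{(\kappa)}=\emptyset$ for all $\kappa<\tau$;
\item $Z$ is a $Z_{\lambda}$-set but not a $Z_{\lambda^{+}}$-set; in particular, the pair $(R^{\tau},Z)$ is not homeomorphic to $(R^{\tau}\times R^{\tau},R^{\tau}\times\{0\})$.
\end{enumerate}
\end{thm}
\begin{proof}
The space $X=R^{\omega_{1}}$ is not Lindel\"of, so it has a cover by boxes $V_{\xi}$, $\xi<\omega_{1}$, with no countable subcover. Let $\chi_{\xi}\colon X\to[0,1]$ satisfy $\coz\chi_{\xi}=V_{\xi}$. Choose $L\subseteq A$ with $|L|=\lambda$. Let $\varphi_{a}=1$ for $a\in L$, and let the other $\varphi_{a}$ run through the functions $\chi_{\xi}$, each repeated $\tau$ times. Put $Z=Z(\varphi)$, and identify $X\times E^{A}$ with $R^{\tau}$.

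Let $U=V_{\xi}\times E^{A}$. By Lemma \ref{L:model}, $U\cap Z$ is a fibered $Z_{\tau}$-set over $V_{\xi}$. It is $C$-embedded in $U$ and fiberwise homeomorphic to $V_{\xi}\times R^{\tau}$. Theorem \ref{T:fibered} with $\mu=\tau$ shows that $(U,U\cap Z)$ is homeomorphic to $(V_{\xi}\times R^{\tau}\times R^{\tau},V_{\xi}\times R^{\tau}\times\{0\})$. This proves (1).

By Lemma \ref{L:model}, $Z$ is a $Z_{\lambda}$-set. Suppose it is a $Z_{\lambda^{+}}$-set. Then there is a map $f$, preserving $x$ and the coordinates in $L$, whose image lies in a functionally open set $W$ disjoint from $Z$. The set $W$ depends only on $x$ and on a countable set $C\subseteq A$ of coordinates. Choose $x\in X$ with $\varphi_{a}(x)=0$ for all $a\in C\setminus L$. In the point $f(x,0)$ replace all coordinates in $A\setminus C$ by $0$. The resulting point lies both in $W$ and in $Z$, a contradiction.
\end{proof}

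So for $\tau\geq\omega_{2}$ the $\kappa$-interiors do not decide extendability, even for $C$-embedded $Z$-sets homeomorphic to $R^{\tau}$. The example also shows that the characterization of $Z_{\omega_{1}}$-sets of $R^{\omega_{1}}$ in \cite[Proposition 5.2]{ch} has no analogue for larger $\tau$, in contrast with Tychonov cubes \cite[Proposition 5.3]{ch}.

Next we show that the hypothesis on $Z$ and $F$ in Theorem \ref{T:fibered} is sharp.

\begin{pro}\label{P:sharp}
Let $\omega\leq\lambda<\mu\leq\tau$. There is a fiberwise homeomorphism between $C$-embedded fibered $Z_{\lambda}$-sets of $R^{\mu}\times R^{\tau}$ which preserves $J_{\kappa^{+}}$ for every infinite $\kappa$, but does not extend to a fiberwise autohomeomorphism.
\end{pro}
\begin{proof}
Let $X=R^{\mu}$. Choose $L\subseteq A$ with $|L|=\lambda$ and distinct $a_{\xi}\in A\setminus L$, $\xi<\mu$. Let $\varphi_{a}=1$ for $a\in L$ and $\varphi_{a}=0$ otherwise. Let $\varphi'$ agree with $\varphi$ except that $\varphi'_{a_{\xi}}(x)=\min\{1,|x_{\xi}|\}$. Put $Z=Z(\varphi')$ and $F=Z(\varphi)$, and let $h\colon Z\to F$ be any fiberwise homeomorphism. By Lemma \ref{L:model} both sets are fibered $Z_{\lambda}$-sets, and for $\kappa<\lambda$ both ideals $J_{\kappa^{+}}$ consist of all continuous functions.

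Let $\kappa\geq\lambda$. An open set which meets $Z$ contains a point of $Z$ lying over some $x$ with only finitely many nonzero coordinates. A fiberwise map preserving the $\lambda$ coordinates $a$ with $\varphi'_{a}(x)>0$ keeps this point in $Z$. Hence $J_{\kappa^{+}}(Z)=\{0\}$, and likewise $J_{\kappa^{+}}(F)=\{0\}$. So $h$ preserves all the ideals. But over $x=(1,1,\dots)$ the fiber of $F$ is a $G_{\lambda}$-set in $E^{A}$, and the fiber of $Z$ is not.
\end{proof}

We finish by showing that the knotting of Theorem \ref{T:knot} cannot occur for paracompact sets. We use two standard facts. A $C$-embedded set is functionally separated from each functionally closed set disjoint from it \cite[1.18]{gj}. If a proper $\sigma$-ideal on $\omega_{1}$ contains all singletons, then there are $\omega_{1}$ pairwise disjoint sets outside it (Ulam; see \cite[Chapter 10]{j}).

\begin{thm}\label{T:para}
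Let $\tau>\omega$. Every closed $C$-embedded paracompact subset $Z$ of $R^{\tau}$ is a $Z_{\tau}$-set.
\end{thm}
\begin{proof}
Write $P=R^{A}$. A nonempty $G_{\delta}$-subset of $P$ contains a closed copy of $R^{\tau}$, which is not normal. So $Z^{(\omega)}=\emptyset$, and $P\in\cN_{\omega_{1}}(Z)$ by Proposition \ref{P:interior}. It remains to prove that $P\in\cN=\cN_{\kappa^{+}}(Z)$ for $\omega_{1}\leq\kappa<\tau$. Fix a $\kappa$-saturated set $B$ of cardinality $\kappa$. Call a subset of $Z$ \emph{null} if it is contained in a member of $\cN$. Countable unions of null sets are null.

Let $\{U_{\xi}\colon\xi<\omega_{1}\}$ be a family of functionally open subsets of $Z$ which is discrete in $Z$. We claim that all but countably many $U_{\xi}$ are null. Choose $\varphi_{\xi}\in C(P)$ with $U_{\xi}=Z\cap\coz\varphi_{\xi}$, a set $D\supseteq B$ of cardinality $\kappa$ such that all $\varphi_{\xi}$ factor through $\pi_{D}$, and distinct $b_{\xi}\in A\setminus D$. The function $\sum_{\xi}\varphi_{\xi}(y)y_{b_{\xi}}$ is continuous on $Z$, so it extends to some $\psi\in C(P)$. For all but countably many $\xi$, the function $\psi$ does not depend on the coordinate $b_{\xi}$. For such $\xi$, the functionally open set
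\[ W=\{y\in P\colon\varphi_{\xi}(y)\neq0,\ \psi(y)\neq\varphi_{\xi}(y)y_{b_{\xi}}\} \]
misses $Z$ and satisfies $\pi_{D}^{-1}\pi_{D}(W)=\coz\varphi_{\xi}$. By \eqref{E:proj}, $U_{\xi}$ is null, as claimed.

Moreover, if all members of such a family are null, then so is its union. Otherwise Ulam's theorem applies to the $\sigma$-ideal of those $I\subseteq\omega_{1}$ for which $\bigcup_{\xi\in I}U_{\xi}$ is null. It yields a discrete family of $\omega_{1}$ functionally open sets none of which is null, contrary to the claim. Thus, after discarding countably many members of any discrete family $\{U_{\xi}\colon\xi<\omega_{1}\}$ of functionally open subsets of $Z$, the union of the rest is null.

Now take $T\subseteq A\setminus B$ with $|T|=\omega_{1}$, and a cover $\{V_{\xi}\colon\xi<\omega_{1}\}$ of $P$ by boxes supported in $T$ which has no countable subcover. Since $Z$ is paracompact, it has a functionally open cover $\{U_{n,\xi}\colon n<\omega,\ \xi<\omega_{1}\}$, discrete for each fixed $n$, with $U_{n,\xi}\subseteq V_{\xi}$. By the previous paragraph, $Z\subseteq N\cup V$, where $N\in\cN$ and $V$ is the union of countably many $V_{\xi}$. By Lemma \ref{L:ideal} we may assume that $N$ is a union of boxes supported in $B$. The functionally closed set $P\setminus(N\cup V)$ misses $Z$, so it lies in a functionally open set $W'$ disjoint from $Z$. Since $V\neq P$ and $V$ depends only on coordinates outside $B$, we have $P=N\cup\pi_{B}^{-1}\pi_{B}(W')$. Hence $P\in\cN$.
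\end{proof}

Combining this with Theorem \ref{T:fibered}, for $X$ a point and $\mu=\tau$, we obtain our last result.

\begin{cor}\label{C:para}
If $\tau>\omega$ and $Z,F$ are closed $C$-embedded paracompact (for instance, metrizable) subsets of $R^{\tau}$, then every homeomorphism $Z\to F$ extends to an autohomeomorphism of $R^{\tau}$.
\end{cor}

\end{document}
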